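\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\projdim}{\operatorname{projdim}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hilbert functions and bounded Betti numbers]{The Hilbert function of a maximal Cohen-Macaulay module with bounded Betti numbers:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13A30; Secondary 13D40, 13D07}

\begin{abstract}
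Puthenpurakal proved that a maximal Cohen-Macaulay module with bounded Betti numbers has a non-decreasing Hilbert function, provided the ring has positive dimension and is either a strict complete intersection or a complete intersection of codimension two. We give a short proof of both results. It consists of one substitution in the dual of Tate's resolution of the residue field and a length count for square matrices.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $(A,\m)$ is a Noetherian local ring with residue field $k$ and $M$ is a non-zero finitely generated $A$-module. We write $\ell$ for length and $\beta_i^A(M)=\ell(\Tor_i^A(k,M))$ for the Betti numbers. The associated graded ring is $G(A)=\bigoplus_{n\ge0}\m^n/\m^{n+1}$, and its depth is taken at the irrelevant ideal. This note is about conditions under which the Hilbert function
\[
H(M,n)=\ell(\m^nM/\m^{n+1}M),\qquad n\geq 0,
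\]
is non-decreasing.

The Cohen-Macaulay property is not enough, even for $M=A$ of dimension one. Counterexamples are due to Herzog and Waldi \cite{HW}, Orecchia \cite{Ore}, and Gupta and Roberts \cite{GR}, while Elias \cite{Elias} showed that there is no equicharacteristic one of embedding dimension three. For modules, Puthenpurakal \cite{Pu1} proved monotonicity for every maximal Cohen-Macaulay (MCM) module over a hypersurface of positive dimension. He treated some further one-dimensional rings in \cite{Pu3}.

Call $A$ a \emph{strict} complete intersection if both $A$ and $G(A)$ are complete intersections. Over such a ring the Hilbert function of an MCM module can drop \cite[Example 3.2]{Pu2}. The two theorems of \cite{Pu2} exclude this when the Betti numbers are bounded, as they always are over a hypersurface.

\begin{thm}\label{strict}
Suppose that $A$ is a strict complete intersection with $\dim A\geq1$. If $M$ is MCM and the sequence $\beta_i^A(M)$ is bounded, then $H(M,n-1)\leq H(M,n)$ for all $n\geq1$.
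\end{thm}

\begin{thm}\label{cd2}
The same conclusion holds if $A$ is any complete intersection of codimension two with $\dim A\geq1$, and $M$ is MCM with bounded Betti numbers.
\end{thm}

The proofs in \cite{Pu2} find a ring $P$ mapping onto $A$ such that $G(P)$ is Cohen-Macaulay and $\projdim_PM=1$, and then quote \cite[Theorem 3.3]{Pu1}. Finding $P$ takes the Eisenbud operators \cite{Eis}, their transformation rule under a change of the defining equations, Gulliksen's finiteness theorem \cite{Gull}, and Avramov's converse to it \cite{Av}. Theorem \ref{cd2} is deduced there from Avramov's formula for virtual projective dimension.

We keep the plan of passing to $P$, but use none of these results. Write $A=Q/(f_1,\ldots,f_c)$ with $Q$ regular. Tate's resolution of $k$ \cite{Tate} gives an explicit complex of polynomials in $t_1,\ldots,t_c$ that computes Betti numbers over $A$. The substitution $t_1=-\sum_{j\geq2}\lambda_jt_j$ turns it into the same complex for the ring $P=Q/(f_j-\lambda_jf_1 : j\geq2)$. This substitution replaces both the transformation rule and Avramov's results, and the finiteness we need is Hilbert's basis theorem. The outcome is that $M$ is the cokernel of a square matrix over $P$. Monotonicity then follows by counting the kernel of that matrix instead of its cokernel.

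The simplification lies in this direct route, and its ingredients have precedents. Proposition \ref{deform} is known: it goes back to Eisenbud \cite{Eis} and Avramov \cite{Av}, and the same family of rings $P$ is studied by means of cohomology operators in \cite[Theorem 4.2]{ASY}. Complexes over a polynomial ring that compute cohomology over a complete intersection appear in Avramov and Buchweitz \cite{AB}. Tate's construction underlies \cite{Gull}, and Avramov and Iyengar \cite{AI} use it to compare Betti numbers over different hypersurfaces. Lemma \ref{square} is the argument of \cite[Theorem 3.3]{Pu1} cut down to a length count. Taking $f_1$ of largest order is an idea from \cite{Pu2}.

Section one recalls standard facts and proves the lemma on square matrices. Section two constructs $P$ and derives Theorem \ref{cd2}. Section three derives Theorem \ref{strict}.

\section{Preliminaries}

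\begin{para}\label{base}
\textbf{Base change.} Let $A$ be a complete intersection of codimension $c$. Replace $A$ by its completion and then by $A[X]_{\m A[X]}$, and extend scalars in $M$. These flat extensions preserve Hilbert functions, Betti numbers, dimension and depth, and they change $G(A)$ only by a field extension. So we may assume that
\[
A=Q/(f_1,\ldots,f_c),
\]
where $(Q,\n)$ is a regular local ring with infinite residue field $k$ and $f_1,\ldots,f_c$ is a regular sequence in $\n^2$. The Hilbert function of $M$ is the same over every local ring that maps onto $A$.
\end{para}

\begin{para}\label{forms}
\textbf{Initial forms.} For $0\neq g\in\n$, let $\ord g$ be its order and $g^*$ its initial form in the polynomial ring $G(Q)$. If $g_1^*,\ldots,g_r^*$ is a regular sequence, then so is $g_1,\ldots,g_r$, and
\[
G\bigl(Q/(g_1,\ldots,g_r)\bigr)=G(Q)/(g_1^*,\ldots,g_r^*);
\]
see \cite{VV}. In particular this graded ring is Cohen-Macaulay.

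If $A=Q/I$ is strict, the kernel of $G(Q)\to G(A)$ is generated by a regular sequence of $c$ forms. Elements of $I$ with these initial forms generate $I$. So in the strict case we may assume in \ref{base} that $f_1^*,\ldots,f_c^*$ is a regular sequence.
\end{para}

\begin{para}\label{tate}
\textbf{Tate's resolution.} Let $(K,\partial)$ be the Koszul complex on a regular system of parameters of $Q$. Let $z_1,\ldots,z_r\in K_1$ be such that $\partial z_1,\ldots,\partial z_r$ is a regular sequence, and set $R=Q/(\partial z_1,\ldots,\partial z_r)$. By \cite[Theorem 4]{Tate}, $k$ has the $R$-free resolution
\[
T=\bigoplus_{\alpha\in\mathbb{N}^r}(R\otimes_QK)\,y^{(\alpha)},
\qquad
d\bigl(a\,y^{(\alpha)}\bigr)=(\partial a)\,y^{(\alpha)}+\sum_{j=1}^r z_ja\,y^{(\alpha-e_j)}.
\]
Here $y^{(\alpha)}$ has degree $2|\alpha|$, the $e_j$ are the unit vectors, and terms with a negative exponent are omitted.

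Let $L$ be an $R$-module of finite length and let $E$ be the injective hull of $k$ over $Q$. Set $W=\Hom_Q(K\otimes_QL,E)$, a graded $Q$-module of finite length. The differential $\partial$ and left multiplication by any $z\in K_1$ act on $W$ by transposition. Apply $\Hom_Q(-,E)$ to $T\otimes_RL$ in each degree, and write $t^\alpha$ for the symbol dual to $y^{(\alpha)}$. The result is the complex
\[
C(z_1,\ldots,z_r)=\bigl(W[t_1,\ldots,t_r],\ \ \partial+z_1t_1+\cdots+z_rt_r\bigr),\qquad \deg t_j=2,
\]
of finitely generated $Q[t_1,\ldots,t_r]$-modules. Its $i$th cohomology is the Matlis dual of $\Tor_i^R(k,L)$. It is therefore a $k$-vector space, and
\begin{equation}\label{betti}
\dim_k H^i\bigl(C(z_1,\ldots,z_r)\bigr)=\beta_i^R(L).
\end{equation}
Note that $W$ depends only on $K$ and $L$. The ring $R$ enters only through the $z_j$.
\end{para}

\begin{lemma}\label{square}
Let $(P,\p)$ be a Noetherian local ring with infinite residue field and $\depth G(P)\geq2$. If $M$ is the cokernel of a square matrix $\phi\colon P^b\to P^b$, then the Hilbert function of $M$ is non-decreasing.
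\end{lemma}

\begin{proof}
Choose $x,y\in\p$ whose classes in $\p/\p^2$ form a $G(P)$-regular sequence. Set $P_n=P/\p^n$. For $n\geq1$ the complex
\[
0\longrightarrow P_{n-1}\xrightarrow{\ \binom{-y}{x}\ }P_n^2\xrightarrow{\ (x\ \ y)\ }P_{n+1}
\]
is exact. Indeed, the powers of $\p$ give it a finite filtration whose quotients are the exact Koszul strands $0\to G(P)_{j-2}\to G(P)_{j-1}^2\to G(P)_j$ for $j\leq n$.

Let $Z_n$ be the kernel of $\phi$ acting on $P_n^b$. Taking kernels is left exact, so $0\to Z_{n-1}\to Z_n^2\to Z_{n+1}$ is exact. Hence
\[
\ell(Z_n)-\ell(Z_{n-1})\leq\ell(Z_{n+1})-\ell(Z_n).
\]
The kernel and cokernel of an endomorphism of a module of finite length have equal length, so $\ell(Z_n)=\ell(M/\p^nM)$. The inequality thus reads $H(M,n-1)\leq H(M,n)$.
\end{proof}

\section{Proof of Theorem \ref{cd2}}

The next proposition serves for both theorems.

\begin{proposition}\label{deform}
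Let $A=Q/(f_1,\ldots,f_c)$ be as in \ref{base}, with $c\geq1$, and let $M$ be an MCM $A$-module with bounded Betti numbers. Then there are $\lambda_2,\ldots,\lambda_c\in Q$ such that $M$ is the cokernel of a square matrix over
\[
P=Q/(g_2,\ldots,g_c),\qquad g_j=f_j-\lambda_jf_1.
\]
\end{proposition}

\begin{proof}
For any choice of the $\lambda_j$, the elements $g_2,\ldots,g_c,f_1$ generate $(f_1,\ldots,f_c)$ and so form a regular sequence. Thus $P$ is Cohen-Macaulay of dimension $\dim A+1$.

Let $L$ be the quotient of $M$ by a maximal $M$-regular sequence; it has finite length. Over any local ring, dividing a module by a non-zero-divisor in the maximal ideal replaces its Betti numbers $\beta_i$ by $\beta_i+\beta_{i-1}$, by the long exact sequence of $\Tor$. So $\beta_i^A(L)$ is bounded, and $\beta_i^P(M)\leq\beta_i^P(L)$.

Choose $z_j\in K_1$ with $\partial z_j=f_j$, and form $C=C(z_1,\ldots,z_c)$ for the module $L$. By Hilbert's basis theorem $H^*(C)$ is finitely generated over $Q[t_1,\ldots,t_c]$, and hence over $k[t_1,\ldots,t_c]$. Consider the linear forms
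\[
\xi=t_1+\lambda_2t_2+\cdots+\lambda_ct_c .
\]
Modulo $\n$ they form an affine space that spans all linear forms. So each associated prime of $H^*(C)$ in $k[t_1,\ldots,t_c]$, other than $(t_1,\ldots,t_c)$, meets this space in a proper affine subspace or not at all. As $k$ is infinite, we may choose $\xi$ outside all these primes. The kernel of $\xi$ on $H^*(C)$ then has finite length, so
\[
\xi\colon H^i(C)\longrightarrow H^{i+2}(C)
\]
is injective for $i\gg0$. The dimensions of these spaces are bounded by \eqref{betti}, so the map is bijective for $i\gg0$.

Being monic in $t_1$, the form $\xi$ is a non-zero-divisor on $C$. The long exact cohomology sequence therefore gives $H^i(C/\xi C)=0$ for $i\gg0$. But dividing by $\xi$ is the substitution $t_1=-\lambda_2t_2-\cdots-\lambda_ct_c$, so
\[
C/\xi C=C(z_2-\lambda_2z_1,\ \ldots,\ z_c-\lambda_cz_1).
\]
Since $\partial(z_j-\lambda_jz_1)=g_j$, formula \eqref{betti} for the ring $P$ gives $\beta_i^P(L)=0$ for $i\gg0$.

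Hence $\projdim_PM$ is finite, and it equals $1$ by the Auslander-Buchsbaum formula. In a resolution $0\to P^a\to P^b\to M\to0$ we have $a=b$, because the non-zero-divisor $f_1$ of $P$ annihilates $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cd2}]
Reduce to the setting of \ref{base}, with $c=2$. By Proposition \ref{deform}, $M$ is the cokernel of a square matrix over a hypersurface $P=Q/(g_2)$. The ring $G(P)=G(Q)/(g_2^*)$ is Cohen-Macaulay of dimension $\dim A+1\geq2$, so Lemma \ref{square} applies.
\end{proof}

\section{Proof of Theorem \ref{strict}}

\begin{proof}[Proof of Theorem \ref{strict}]
By \ref{base} and \ref{forms} we may assume that $A=Q/(f_1,\ldots,f_c)$ and that $f_1^*,\ldots,f_c^*$ is a regular sequence. If $c=0$, then $M$ is free and $G(A)$ is a polynomial ring in at least one variable, so the result is clear.

Let $c\geq1$. Number the $f_j$ so that $f_1$ has the largest order, and take $P$ and $g_j=f_j-\lambda_jf_1$ from Proposition \ref{deform}. Then $g_j\in\n^{\ord f_j}$, and its class in degree $\ord f_j$ of $G(Q)$ is $f_j^*-a_jf_1^*$ for some $a_j\in k$ (with $a_j=0$ if $\ord f_j<\ord f_1$). These $c-1$ forms and $f_1^*$ together generate the ideal $(f_1^*,\ldots,f_c^*)$, which has height $c$. So they form a regular sequence. In particular they are non-zero, and $g_j^*=f_j^*-a_jf_1^*$.

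By \ref{forms}, $G(P)$ is Cohen-Macaulay, of dimension $\dim A+1\geq2$. Since $M$ is the cokernel of a square matrix over $P$, Lemma \ref{square} finishes the proof.
\end{proof}

\begin{remark}
Lemma \ref{square} does not require $\phi$ to be injective. The square matrix of Proposition \ref{deform} also presents $M$ over $A$, so the lemma can be applied to $A$ itself. Thus the conclusion of Theorem \ref{strict} also holds over every complete intersection with $\depth G(A)\geq2$, strict or not, and of any codimension.
\end{remark}

\end{document}
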